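\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\br}{\mathfrak b}
\newcommand{\one}{1\!\!1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The relative Seidel morphism beyond the monotone case]{The relative Seidel morphism beyond the monotone case, and its non-circular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12, 53D40, 53D45, 57S05}

\begin{abstract}
Hu and Lalonde defined a relative Seidel morphism for monotone Lagrangians and related it to the absolute one by the Albers map. We remove the monotonicity assumption in dimension four, and weaken it in higher dimensions. In dimension four the morphism is defined modulo an explicit group of scalars, and an example shows that the theorem is false without such a quotient. We then find the non-circular Seidel elements that Hu and Lalonde proposed to look for. For Vianna's tori in $\CP^2$ they are given by cluster variables, and they detect Hamiltonian diffeomorphisms that are the identity near $L$ and have infinite order in $\pi_0\Ham_L$.
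\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed symplectic manifold $(M^{2n},\omega)$ and a closed connected Lagrangian submanifold $L$. Write $\Ham$ for the Hamiltonian group and $\Ham_L$ for the stabilizer of $L$. When $L$ is monotone, relatively spin and has non-zero Floer homology, Hu and Lalonde \cite{HL} constructed a relative version $\Psi_L$ of Seidel's morphism $\Psi$ \cite{Se1}. Their main theorem says that $\Psi_L=\mathscr A\circ\Psi$ on loops, where $\mathscr A$ is the comparison map of Albers \cite{Al}. The construction has since been made geometric \cite{HLL}, categorified \cite{CC}, computed for circle actions \cite{Hy} and given local coefficients \cite{ASW,Sm}, always for monotone or weakly exact Lagrangians. For unobstructed Lagrangians, Fukaya--Oh--Ohta--Ono \cite{FOOO} attach isomorphisms of Floer homologies to Hamiltonian isotopies. To obtain a relative Seidel morphism, however, one must also let the end point of the isotopy move in $\Ham_L$.

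We show that in dimension four monotonicity can be dropped altogether. Let $L$ be \emph{any} orientable Lagrangian surface in \emph{any} closed symplectic four-manifold. Equip it with a generic almost complex structure, a spin structure and a rank one local system, and call this a brane $\br$. If the Floer homology $FH(\br)$ is non-zero, which is automatic unless $L$ is a torus, there is a commutative diagram of groups (theorem \ref{main})
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
\wt\pi_1\Ham \ar[r]\ar[d]_{\Psi} & \wt\pi_1(\Ham,\Ham_L)\ar[d]^{\Psi_L}\\
FH(M)^\times \ar[r]^-{\mathscr A} & FH(\br)^\times/\mathcal Z .
}}
\end{equation}

Here the $\wt\pi_1$ are the extensions by the period groups used in \cite{HL}. The group $\mathcal Z$ consists of scalars. It is generated by $-1$, the holonomies of the local system, and the Novikov series
$$1+(\text{terms of Maslov index zero and positive area}).$$
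For a monotone Lagrangian with the trivial local system, $\mathcal Z=\{\pm1\}$. In general the series cannot be left out. For the product of the equators in a non-monotone $S^2\times S^2$, the map $\mathscr A\circ\Psi$ does not factor through $\wt\pi_1(\Ham,\Ham_L)$, even up to sign (theorem \ref{sharp}). Thus the verbatim extension of the theorem of \cite{HL} is false.

In higher dimensions we obtain such a diagram, with a possibly larger indeterminacy and on a union of components of $\Ham_L$, under two conditions. The first is Seidel's semipositivity condition on $M$. The second is that, for \emph{one} regular almost complex structure, all holomorphic discs and spheres have positive index. We do not treat the remaining Lagrangians, whose Floer theory needs virtual perturbations. We also take $L$ spin rather than relatively spin, which makes no difference for surfaces.

The diagram was introduced in \cite{HL} in order to study $\pi_0\Ham_L$. Values of $\mathscr A\circ\Psi$ are called \emph{circular} there. It is proposed to look for values of $\Psi_L$ that are not circular, and so to detect components of $\Ham_L$ whose restriction to $L$ is isotopic to the identity. We know of no earlier example, and we give many (theorem \ref{examples}). For Vianna's torus $L\subset\CP^2$ associated with a Markov triple not containing $1$, we detect
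$$\Z\oplus\Z/3\subset\pi_0\Ham_L(\CP^2),$$
represented by maps that are the identity near $L$. In $S^2\times S^2$ we detect an element of infinite order that is moreover smoothly isotopic to the identity relative to a neighbourhood of $L$. In $(\CP^2)^r$ we detect a subgroup of rank $r$. The Seidel elements involved are scalars, whose absolute values $2,9,365,\dots$ are values of cluster variables. According to the classification announced in \cite{AH}, Vianna's tori exhaust the monotone tori of $\CP^2$.

In \S\ref{floer} we set up Floer homology for two branes on the same Lagrangian. In \S\ref{seidel} we construct $\Psi_L$ and prove \eqref{diagram}; the main new step is proposition \ref{straight}. The counterexample is in \S\ref{counter}, and the non-circular elements are in \S\ref{tori}.

Several ideas come from elsewhere. The action of paths, its module property and the chimney argument are those of \cite{HL}. The filtration by area is Oh's \cite{Oh2}, and working modulo a given area is borrowed from \cite{FOOO}. Reading wall-crossing off Floer strips is an idea of Seidel, developed in \cite{PT}. The relation between monodromy and conjugation by the Seidel element appears in \cite{CC,ASW}. The maps used in \S\ref{tori} are versions of the pintwists, introduced by Buck and studied in \cite{ABH}, and of the Lagrangian translations of \cite{HK}.

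\section{Lagrangian Floer theory}\label{floer}

\subsection{Novikov rings and branes}

\begin{assumption}\label{standing}
$L$ is orientable and spin, and no $A\in\pi_2(M)$ satisfies both $\omega(A)>0$ and $2-n\le c_1(A)<0$.
\end{assumption}
\noindent
The condition on $M$ is the one in \cite{Se1}. It holds if $M$ is monotone, and it is empty if $n=2$.

Let $\Gamma_L$ be the image of $(\omega,\mu):\pi_2(M,L)\to\R\times2\Z$, and let $\Gamma_\omega\subset\Gamma_L$ be the image of $\pi_2(M)$. Fix a field $\Bbbk$ and a group $\Gamma$ with $\Gamma_L\subset\Gamma\subset\R\times 2\Z$. When $L$ is monotone we take $\Gamma=\Gamma_L$. The graded ring $\Lambda$ consists, in degree $d$, of the series $\sum a_\beta e^\beta$ with $a_\beta\in\Bbbk$, $\beta\in\Gamma$ and $\mu(\beta)=d$, having finitely many terms below each area. Its non-zero homogeneous elements are invertible. Let $\Lambda_0\supset\Lambda_+$ consist of the series whose terms have area $\ge0$, respectively $>0$. Let $R\supset R_+$ be their parts of degree zero, so that $R/R_+=\Bbbk$.

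\begin{definition}
A compatible almost complex structure $J$ is \emph{positive} if every non-constant $J$-sphere has $c_1\ge1$, every non-constant $J$-disc with boundary on $L$ has $\mu\ge2$, and the curves for which equality holds are regular. A \emph{brane} $\br$ on $L$ consists of a positive $J$, an orientation, a spin structure, and a local system $\xi$ of free $R$-modules of rank one.
\end{definition}

Let $\bar\xi$ be the reduction of $\xi$ modulo $R_+$, and let $\Hol\subset\Bbbk^\times$ be its holonomy group. We set
$$\mathcal Z=\pm\Hol\cdot(1+R_+).$$
Any $\phi\in\Ham_L$ pushes $\br$ forward to a brane $\phi\br$. Let $\mathcal J_E$ be the set of compatible structures having no disc or sphere of negative Maslov or Chern number and of area at most $E$.

\begin{lemma}\label{generic}
If $L$ is monotone or $n=2$, a generic $J$ is positive. If $n=2$, the set $\mathcal J_E$ is open, connected and simply connected.
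\end{lemma}
{\it Proof:}
By Lazzarini \cite{La}, the class of a non-constant disc is a sum, with positive multiplicities, of classes of simple discs. Every non-constant sphere covers a simple one. For $n=2$, the simple discs and spheres of a generic $d$-parameter family form manifolds of dimensions $\mu-1+d$ and $2c_1-2+d$. As $\mu$ is even, the case $d=0$ gives the required inequalities. These are automatic for monotone $L$. Curves of minimal index are then simple, hence generically regular.

The cases $d=1,2$ show that generic paths and homotopies in the contractible space of compatible structures stay in $\mathcal J_E$. Openness follows from Gromov compactness.
\qed

\subsection{Floer homology, product and Albers' map}

A Floer datum for branes $\br_0,\br_1$ is a non-degenerate Hamiltonian $H$ together with a path $J_t$ joining their almost complex structures. As in \cite[\S2]{HL}, the complex $FC(\br_0,\br_1)$ is generated by capped contractible chords. A chord $l$ carries its orientation line and ${\rm Hom}(\xi_0|_{l(0)},\xi_1|_{l(1)})$. This gives a free graded $\Lambda$-module of finite rank. We follow the cohomological conventions of \cite{Se2}, so that the differential has degree $1$ and the identity has degree $0$.

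The operations count solutions on the usual domains \cite{HL,Se2}, subject to one rule: along a boundary component labelled by a brane, the almost complex structure is the one of that brane. All other choices are generic.

With this rule, the classical compactness argument applies to moduli spaces of dimension at most one. The almost complex structures depend on at most three parameters, so by assumption \ref{standing} there are no spheres with $c_1<0$. Spheres with $c_1=0$ sweep out a set of codimension four, and are avoided as in \cite{HS,Se1}. By positivity, every other bubble lowers the index by at least two. This leaves only a constant strip carrying a sphere with $c_1=1$, which is avoided generically, or a disc with $\mu=2$. The latter gives Oh's formula \cite{Oh1}
\begin{equation}\label{square}
\partial^2=\pm\big(W(\br_1)-W(\br_0)\big).
\end{equation}
Here $W(\br)$ counts the discs of Maslov index two through a generic point, weighted by $e^\beta$ and by the holonomy. Note that $W(\phi\br)=W(\br)$.

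For branes with the same $W$ we therefore have groups $FH(\br_0,\br_1)$, with associative products
$$FH(\br_1,\br_2)\otimes FH(\br_0,\br_1)\to FH(\br_0,\br_2)$$
and identities $\one\in FH(\br):=FH(\br,\br)$. We also have the unital ring homomorphism $\mathscr A:FH(M)\to FH(\br)$.

\subsection{Leading terms}

We call the data \emph{small} if their Hamiltonian terms are sufficiently $C^2$-small, given the almost complex structures. The chords are then short and have canonical cappings, so every solution has a class in $\Gamma_L$. Gromov compactness gives two facts, as in \cite{Oh2}.
\begin{itemize}
\item[(L1)] There is $\hbar>0$ such that every solution for small data either has class $0$ and stays in a Weinstein neighbourhood of $L$, or has a class of area at least $\hbar$. This is locally uniform in the almost complex structures.
\item[(L2)] Fix $E$ and a compatible $J_*$. For data close enough to the constant datum $(0,J_*)$, the class of any solution of area at most $E$ is a sum of classes of $J_*$-discs and $J_*$-spheres.
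\end{itemize}

By (L1), the canonically capped chords span a complex over $\Lambda_0$, and these complexes are preserved by continuation maps, homotopies and products. We write $FH(\br_0,\br_1;\Lambda_0)$ for the resulting homology.

Modulo $\Lambda_+$ only the solutions of class $0$ remain, and they compute the Floer homology of the zero section of $T^*L$. Let $\mathcal E=\mathcal E(\br_0,\br_1)$ be ${\rm Hom}(\bar\xi_0,\bar\xi_1)$, twisted by the difference of the spin structures. We obtain the \emph{leading term} map
$$\rho:FH(\br_0,\br_1;\Lambda_0)\to H^*(L;\mathcal E)\otimes\Lambda_0/\Lambda_+ .$$
It takes products to cup products, up to signs depending on degrees and orientations. These signs will play no role.

\begin{definition}
A \emph{comparison class} from $\br_0$ to $\br_1$ is a class of degree zero in $FH(\br_0,\br_1;\Lambda_0)$ whose leading term is a non-zero element of $H^0(L;\mathcal E)$. We use the same name for its image in $FH(\br_0,\br_1)$.
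\end{definition}

\begin{lemma}\label{leading}
\begin{enumerate}
\item $\dim_\Lambda FH(\br_0,\br_1)\le\dim H^*(L;\mathcal E)$. If equality holds, then $FH(\br_0,\br_1;\Lambda_0)$ is free and $\rho$ is onto.
\item Comparison classes are invertible. Their products and inverses are comparison classes.
\item If $L$ is monotone, $\rho$ is an isomorphism in degree zero.
\end{enumerate}
\end{lemma}
{\it Proof:}
The ring $\Lambda_0$ is graded local. Cancel pairs of generators that are joined by an invertible coefficient. In this way a finite free complex is replaced by an equivalent one whose differential vanishes modulo $\Lambda_+$. This gives (1). It also shows that a chain map is a quasi-isomorphism if it is one modulo $\Lambda_+$. Applying this to left and right multiplication by a comparison class gives (2).

For (3), take $H$ from a Morse function on $L$. The chords have degree $\ge0$, while $\Lambda_+$ lies in degrees $\ge2$. So the complex agrees with its reduction in degrees $\le1$.
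\qed

A brane is \emph{wide} if $\dim_\Lambda FH(\br)=\dim H^*(L;\Bbbk)$. The next argument is due to Buhovsky and Biran--Cornea in the monotone case \cite{Bu,BC1}.

\begin{lemma}\label{wide}
If $L$ is a surface or a torus and $FH(\br)\ne0$, then $\br$ is wide.
\end{lemma}
{\it Proof:}
Take $H$ from a perfect Morse function. Then $\partial$ vanishes modulo $\Lambda_+$, and the continuation maps between such complexes are isomorphisms over $\Lambda_0$. Suppose $\partial\neq0$. The least area $\lambda$ occurring in $\partial$ is then independent of the data. By (L2) and positivity, we may assume that all strips of non-zero class and area at most $\lambda$ have $\mu\ge2$.

Write the part of $\partial$ of area $\lambda$ as $\sum e^\beta\delta_\beta$. By the Leibniz rule, $\delta_\beta$ is a derivation of $H^*(L;\Bbbk)$, of odd degree $1-\mu(\beta)\le-1$. For $L=S^2$ all such maps vanish, a contradiction. Otherwise $H^1$ generates the cohomology, so $\delta_\beta y=1$ for some $\beta$ and some $y\in H^1$. Then $e^{-\beta}\partial y$ defines a comparison class that vanishes over $\Lambda$. Since it is invertible, $FH(\br)=0$, again a contradiction.
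\qed

\section{Seidel's construction without monotonicity}\label{seidel}

We fix a brane $\br$ with $FH(\br)\ne0$, and let $J$ be its almost complex structure.

\subsection{The action of paths}

Consider paths $g=\{g_t\}$ in $\Ham$ with $g_0={\rm id}$ and $g_1\in\Ham_L$, multiplied pointwise. Since $FH(\br)\neq 0$, some orbit $t\mapsto g_t(x)$ with $x\in L$ is contractible relative to $L$. Hence $l(t)\mapsto g_t(l(t))$ preserves the space of contractible paths. This map lifts to the covering by capped paths \cite[Prop.~3.3]{HL}, and a lift $\wt g$ amounts to a capping of one orbit. The components of the group of lifts form $\wt\pi_1(\Ham,\Ham_L)$.

The substitution $u(s,t)\mapsto g_t(u(s,t))$ turns a regular datum for $(\br_0,\br_1)$ into one for $(\br_0,g_1\br_1)$. It therefore defines an isomorphism
$$\wt g_\#:FH(\br_0,\br_1)\to FH(\br_0,g_1\br_1),\qquad (\wt g\,\wt h)_\#=\wt g_\#\wt h_\#.$$
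Similarly, $\phi\in\Ham_L$ defines $\phi_\#:FH(\br_0,\br_1)\to FH(\phi\br_0,\phi\br_1)$, which preserves products and comparison classes. We put
$$S_{\br_0}(\wt g)=\wt g_\#(\one)\in FH(\br_0,g_1\br_0),\qquad S=S_\br .$$

\begin{lemma}\label{module}
The map $\wt g_\#$ commutes with continuation maps. For $y\in FH(\br_0,\br_1)$,
\begin{equation}\label{natural}
\wt g_\#(y)=S_{\br_1}(\wt g)\,y=(g_1)_\#(y)\,S_{\br_0}(\wt g).
\end{equation}
Consequently $S(\wt g)$ is invertible, and
\begin{equation}\label{cocycle}
S(\wt g\,\wt h)=S_{h_1\br}(\wt g)\,S(\wt h)=(g_1)_\#\big(S(\wt h)\big)\,S(\wt g).
\end{equation}
\end{lemma}
{\it Proof:}
Let $\Sigma$ be the strip or the half pair of pants. Choose $\theta:\Sigma\to[0,1]$ equal to $0$ or $1$ on each boundary component, and equal to $0$, $1$ or $t$ on each end. The substitution $u(z)\mapsto g_{\theta(z)}(u(z))$ identifies the solutions for given data with the solutions for the transformed data. In the latter, the branes along $\{\theta=1\}$ are pushed forward by $g_1$. The substitution conjugates the linearized operators and transports the brane structures, so it preserves signs and holonomies. It changes the classes of all maps by one and the same element of $\Gamma_L$. Evaluating on a constant map shows that this element is zero.

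The strip gives the first assertion. The half pair of pants, with boundary values $(0,0,1)$ and $(0,1,1)$ for $\theta$, gives
$$\wt g_\#(y'y)=\wt g_\#(y')\,y=(g_1)_\#(y')\,\wt g_\#(y).$$
Taking $y'=\one$ or $y=\one$ proves \eqref{natural}. Applying \eqref{natural} to $S(\wt h)$ proves \eqref{cocycle}, and invertibility follows by using $\wt g^{-1}$.
\qed

\subsection{Homotopy invariance}

The class $S(\wt g)$ lies in a group that depends on $g_1$. The following statement takes the place of homotopy invariance.

\begin{prop}\label{homotopy}
Let $\{\wt g^r\}_{r\in[0,1]}$ be a homotopy from the identity to $\wt g$. Then $S(\wt g)$ is a comparison class. Up to sign, its leading term at $x\in L$ is the parallel transport of $\bar\xi$ along $r\mapsto(g^r_1)^{-1}(x)$.
\end{prop}
{\it Proof:}
Subdivide the homotopy, and write $\wt g^{r_{i+1}}=\wt g^{r_i}\wt h_i$. By \eqref{cocycle}, it suffices to treat a lift $\wt h$ that is $C^\infty$-close to the identity.

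Take a regular datum close to $(0,J)$. Its transform by $h$ is also close to $(0,J)$, and $\wt h$ preserves the canonical cappings. So $\wt h_\#$ is an isomorphism of degree zero between the complexes over $\Lambda_0$. Identify the spin structures and local systems of $\br$ and $h_1\br$ by transport along short paths. Then both reductions modulo $\Lambda_+$ come from integral complexes computing $H^*(L;\Z)$, and $\wt h_\#$ comes from an isomorphism between them. It therefore sends the generator of $H^0(L;\Z)$ to itself, up to sign.
\qed

Let $\mathscr C$ be the set of branes joined to $\br$ by a comparison class, and put
$$\Ham_\br=\{\phi\in\Ham_L\mid\phi\br\in\mathscr C\}.$$
This is a subgroup by lemma \ref{leading}. It is a union of components of $\Ham_L$ by proposition \ref{homotopy}.

\begin{lemma}\label{whole}
If $L$ is monotone or $\br$ is wide, then $\phi\in\Ham_\br$ exactly when $\mathcal E(\phi\br,\br)$ is trivial. If $L$ is a surface or a torus, then $\Ham_\br=\Ham_L$.
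\end{lemma}
{\it Proof:}
By lemma \ref{module}, $FH(\phi\br,\br)$ has the same dimension as $FH(\br)$. The first assertion thus follows from parts (3) and (1) of lemma \ref{leading}.

On a surface or a torus, $\br$ is wide by lemma \ref{wide}. There, a non-trivial rank one local system has smaller cohomology than the trivial one. So lemma \ref{leading}(1) forces $\mathcal E(\phi\br,\br)$ to be trivial.
\qed

\subsection{Comparison classes in dimension four}

Two comparison classes between the same branes need not be proportional. For surfaces we can select a canonical line among them.

\begin{prop}\label{straight}
Let $n=2$. Among the comparison classes between members of $\mathscr C$ there are distinguished ones, called \emph{straight}, with the following properties.
\begin{enumerate}
\item Between any two members, the straight classes form one orbit of $R^\times$.
\item Identities are straight. Products of straight classes are straight, and so are their images under $\phi_\#$ for $\phi\in\Ham_L$.
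\item The class $S(\wt g)$ of proposition \ref{homotopy} is straight.
\end{enumerate}
\end{prop}
{\it Proof:}
Let $d=\dim H^1(L)$. We use small data whose chords are $q_0$ in degree $0$, $y_1,\dots,y_d$ in degree $1$, and $q_2$ in degree $2$. Between members of $\mathscr C$ the differential vanishes, because $\br$ is wide. The comparison classes are therefore
$$r(q_0+fq_2),\qquad r\in R^\times,\quad f\in\Lambda_+,\quad \deg f=-2 .$$
Call two of them \emph{$E$-proportional} if they differ by a factor in $R^\times$, modulo terms of area greater than $E$. This equivalence relation is compatible with products and with $\phi_\#$.

\emph{Step 1: every positive $J'$ underlies a member of $\mathscr C$.} Give $L$ the structure $J'$, the orientation and spin structure of $\br$, and the local system $\xi\otimes\zeta$. Here $\zeta$ has holonomies $1+t_1,\dots,1+t_d$ on a basis of $H_1(L)$, with $t_j\in R_+$. Call this brane $\br'$. In $FC(\br,\br')$ write
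$$\partial q_0=\sum_j F_j(t)\,y_j .$$
Let $F^0$ be the contribution of the strips of class $0$. It has coefficients in $\Bbbk$, and $F^0(0)=0$. All coefficients of $F-F^0$ have area at least $\hbar$.

The derivative $A$ of $F^0$ at $0$ is invertible. Indeed, suppose $Av=0$, and take $t=\varepsilon v$ over $\Bbbk[\varepsilon]/\varepsilon^2$. The complex of strips of class $0$ computes $H^*(L;\zeta)$, so $H^0(L;\zeta)$ is free of rank one. Then $\zeta$ is trivial, and $v=0$.

Hence $t\mapsto t-A^{-1}F(t)$ is a contraction of the complete space of vectors of area at least $\hbar$. At its fixed point, $\partial q_0=0$. By \eqref{square}, $W(\br')=W(\br)$, and $q_0$ is a comparison class.

\emph{Step 2: nearby branes.} Fix $E$ and $J_*\in\mathcal J_E$. We interpolate between almost complex structures by averaging their metrics with fixed cut-off functions and taking the polar decomposition. We then add arbitrarily small generic perturbations. By (L2), $J_*$ has a neighbourhood $\mathcal O$ with the following property: for branes with structures in $\mathcal O$, no continuation strip or half pair of pants of area at most $E$ has negative Maslov index.

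A solution whose inputs are all $q_0$ and whose output is $q_2$ has Maslov index $-2$. So continuation maps and products take the classes $q_0$ to classes $E$-proportional to $q_0$. We call these classes $q_0$ \emph{short}. Up to $E$-proportionality they do not depend on the data or on $\mathcal O$, and the product of two short classes within one $\mathcal O$ is short. In particular, a short class from a brane to itself is $E$-proportional to $\one$.

\emph{Step 3: arbitrary branes.} Given two members of $\mathscr C$, join their structures by a path in $\mathcal J_E$. Subdivide the path finely, move the vertices to positive structures, and choose members of $\mathscr C$ over them by step 1. Let $c_E$ be the product of the short classes along the path.

By lemma \ref{generic}, any two such paths are homotopic in $\mathcal J_E$. Triangulate the homotopy so that every triangle lies in some $\mathcal O$, and choose branes at the vertices in the same way. By step 2, $c_E$ is independent of all choices up to $E$-proportionality.

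Normalize $c_E=q_0+f_Eq_2$. For $E'>E$ we have $\mathcal J_{E'}\subset\mathcal J_E$, so all terms of $f_{E'}-f_E$ have area greater than $E$. Thus $f_E$ converges to some $f$. We define the straight classes to be the elements of $R^\times(q_0+fq_2)$. Equivalently, they are the comparison classes that are $E$-proportional to $c_E$ for every $E$.

Property (1) is clear. Property (2) follows by concatenating paths and pushing them forward. For (3), fix $E$. If $\wt h$ is close enough to the identity, $\wt h_\#$ takes the generator $q_0$ of a datum close to $(0,J)$ to the generator $q_0$ of another such datum. So $S(\wt h)$ is $E$-proportional to a short class. By \eqref{cocycle} and a sufficiently fine subdivision of the homotopy, $S(\wt g)$ is $E$-proportional to $c_E$. This holds for every $E$.
\qed

\subsection{The morphism and its compatibility with Albers' map}

Let $\phi\in\Ham_\br$. Up to sign, the leading term at $x$ of a comparison class from $\phi\br$ to $\br$ is a map $\bar\xi_{\phi^{-1}(x)}\to\bar\xi_x$. We call the class \emph{normalized} if this map is, up to sign, the parallel transport along some path in $L$. This condition does not depend on $x$. When $n=2$, we also require a normalized class to be straight.

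Normalized classes exist, by rescaling. If $c$ and $c'$ are normalized for $\phi$ and $\phi'$, then $c\,\phi_\#(c')$ is normalized for $\phi\phi'$. Let $\mathcal G\subset FH(\br)^\times$ be the group of normalized classes for $\phi={\rm id}$, and let $N(\mathcal G)$ be its normalizer.

\begin{theorem}\label{main}
Under assumption \ref{standing}, let $\br$ be a brane with $FH(\br)\ne0$. The formula $\Psi_L(\wt g)=c\,S(\wt g)$, with $c$ normalized for $g_1$, defines a homomorphism
$$\Psi_L:\wt\pi_1(\Ham,\Ham_\br)\to N(\mathcal G)/\mathcal G .$$
For every $\wt g\in\wt\pi_1\Ham$ we have $\Psi_L(\wt g)=\mathscr A(\Psi(\wt g))$ modulo $\mathcal G$. Moreover:
\begin{enumerate}
\item If $n=2$, every orientable $L$ carries branes, $\Ham_\br=\Ham_L$ and $\mathcal G=\mathcal Z$. This gives diagram \eqref{diagram}.
\item If $L$ is monotone, then $\mathcal G=\pm\Hol$.
\item If $L$ is a torus, then $\Ham_\br=\Ham_L$.
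\end{enumerate}
\end{theorem}
{\it Proof:}
Two choices of $c$ differ by an element of $\mathcal G$. By \eqref{natural}, conjugation by $c\,S(\wt g)$ is the map $y\mapsto c\,(g_1)_\#(y)\,c^{-1}$, which sends $\mathcal G$ onto itself. By \eqref{natural} and \eqref{cocycle},
$$c\,S(\wt g)\,c'\,S(\wt h)=c\,(g_1)_\#(c')\,S_{h_1\br}(\wt g)\,S(\wt h)=c\,(g_1)_\#(c')\,S(\wt g\,\wt h).$$
So $\Psi_L$ is a homomorphism on the group of lifts. By propositions \ref{homotopy} and \ref{straight}, it is trivial on the identity component.

Now let $g$ be a loop, chosen equal to the identity for $t$ near $0$ and $1$. The map $\mathscr A$ counts solutions on the chimney, which is the strip with its two boundary lines identified along a half-line. The map $(s,t)\mapsto g_t$ is smooth on the chimney, and it is the identity near the boundary. As in lemma \ref{module}, the substitution $u\mapsto g_t(u)$ gives $\mathscr A\circ\wt g_\#=\wt g_\#\circ\mathscr A$. Applying this to the identity of $FH(M)$, we find $\mathscr A(\Psi(\wt g))=S(\wt g)$. Since $g_1={\rm id}$, we may take $c=\one$.

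Statements (1)--(3) follow from lemmas \ref{generic}, \ref{leading}(3) and \ref{whole}, and from proposition \ref{straight}.
\qed

\section{The indeterminacy cannot be removed}\label{counter}

Let $M=S^2\times S^2$, with factors of areas $2a<2b$, and let $L$ be the product of the equators. We use the product complex structure, the standard spin structure, the trivial local system, $\Bbbk=\R$ and $\Gamma=\Gamma_L$. This is a brane. Its Floer homology is non-zero by the K\"unneth formula.

\begin{theorem}\label{sharp}
Some element of $\wt\pi_1\Ham$ is trivial in $\wt\pi_1(\Ham,\Ham_L)$, although its image under $\mathscr A\circ\Psi$ is not a real multiple of any $e^\beta\one$.
\end{theorem}
{\it Proof:}
Write the points of $M$ as pairs $(x,y)$ of unit vectors in $\R^3$. The diagonal action of $SO(3)$ has moment map $P=ax+by$, which never vanishes. The function $K=|P|$ generates a circle action, namely the rotation about the axis $P$. The maximum of $K$ is attained on the diagonal, and the action is free away from the diagonal and the antidiagonal.

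We first conjugate this action into $\Ham_L$. The rotation generated by the third component $P_3$ is free on $\{P_3=0\}$. The functions $ax_3$ and $K$ descend to moment maps of circle actions on the reduced surface, which is therefore a sphere. Their ranges are $[-a,a]$ and $[b-a,b+a]$. Hence each of the circles $\{x_3=0\}$ and $\{K=b\}$ bisects the area, and the two circles are Hamiltonian isotopic. The preimage of the first is $L$, and the preimage of the second is invariant under the flow of $K$. Lift the isotopy to $M$ and conjugate by it. We obtain a homotopic loop $h$ lying in $\Ham_L$.

The group $\Gamma_L$ is generated by $\alpha_1=(a,2)$ and $\alpha_2=(b,2)$, and $\Gamma_\omega=2\Gamma_L$. The ring $FH(M)\cong QH(M)$ is generated by classes $D_1,D_2$ of degree two, with $D_i^2=e^{2\alpha_i}$.

We use the following result of McDuff--Tolman \cite[Thm.~1.10]{MT}. If a circle action is semifree near its maximum $F$, then a suitable lift of the action, suitably oriented, has Seidel element $[F]+\sum_{\omega(B)>0}a_Be^B$. Here $[F]=D_1+D_2$. Since $c_1$ is even, only classes with $c_1(B)=0$ occur, for degree reasons. Setting $z=e^{\alpha_2-\alpha_1}$, we get
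$$\Psi(\wt h)=f_1(z^2)D_1+f_2(z^2)D_2,$$
where $f_1,f_2$ are power series with constant term $1$.

Multiplication by $\mathscr A(D_1)$ and by $\mathscr A(D_2)$ have a common eigenvector in $FH(\br)$, with eigenvalues $\pm e^{\alpha_1}$ and $\pm e^{\alpha_2}$. On this vector $\mathscr A(\Psi(\wt h^2))$ acts by
$$e^{2\alpha_1}\big(1\pm2z+O(z^2)\big),$$
which is not a monomial. Finally, as $h$ lies in $\Ham_L$, the class of $\wt h$ in $\wt\pi_1(\Ham,\Ham_L)$ is that of a deck transformation $\beta\in\Gamma_L$. The required element is $\wt h^2$ composed with the deck transformation $-2\beta\in\Gamma_\omega$.
\qed

\section{Non-circular Seidel elements}\label{tori}

In this section $M$ is simply connected and monotone, and $L$ is a monotone torus with its standard spin structure. We take $\Bbbk=\mathbb C$ and set every $e^\beta$ equal to $1$. The disc count becomes a Laurent polynomial $W_L$ in the holonomy of $\xi$. At a critical point, $FH(L,\xi)$ is the Clifford algebra of a non-zero multiple of the Hessian of $W_L$; see \cite[\S3.3]{BC2} or \cite[\S2.2]{ASW}. We only use non-degenerate critical points.

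\subsection{Maps that fix the torus}

Let $F_L$ be the group of Hamiltonian diffeomorphisms that are the identity near $L$. If $g_1\in F_L$, we may choose for $c$ the comparison class whose leading term is the identity. This gives a representative
$$\psi_L(g)=c\,S(g)\in FH(L,\xi)^\times/\{\pm1\}$$
of $\Psi_L(g)$. As in theorem \ref{main}, it is multiplicative, and it is invariant under homotopies keeping $g_1$ in $F_L$.

\begin{lemma}\label{criterion}
Suppose that $\Hol\subset\mathbb Q_{>0}$, and that $\psi_L(g)=s\one$ with $|s|\in\mathbb Q\setminus\Hol$. Then $\Psi_L(g)$ is not circular, and $g_1$ is not in the identity component of $\Ham_L$.
\end{lemma}
{\it Proof:}
If either conclusion fails, theorem \ref{main} gives $s\,\xi(\gamma)^{-1}\one=\pm\mathscr A(\Psi(h))$ for some loop $h$ and some $\gamma\in H_1(L)$. Both $\Psi(h)$ and its inverse lie in the integral quantum ring of $M$, which is a finitely generated abelian group. So $s/\xi(\gamma)$ is an algebraic unit, and so is its complex conjugate. Their product is a positive rational number, hence equal to $1$. Thus $|s|=\xi(\gamma)$, a contradiction.
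\qed

\begin{lemma}\label{transfer}
Let $n=2$. If $g_1\in F_L$, then $\psi_L(g)$ is a scalar. Suppose further that $(L',\xi')$ has the same critical value, that $g_1\in F_L\cap F_{L'}$, and that $FH((L,\xi),(L',\xi'))\neq0$. Then $\psi_{L'}(g)=\psi_L(g)$.
\end{lemma}
{\it Proof:}
In monotone Floer theory, continuation maps may also change the almost complex structure along the boundary, and they respect products. By lemma \ref{leading}(3), they take $c$ to $\pm\one$. The proof of \eqref{natural} applies equally to two different Lagrangians. It gives, up to an overall sign,
\begin{equation}\label{theta}
\psi_{L'}(g)\,y=\Theta(y)\,\psi_L(g),\qquad y\in FH((L,\xi),(L',\xi')),
\end{equation}
where $\Theta$ is $(g_1)_\#$ followed by continuation.

The map $\Theta$ is unipotent. To see this, choose $H$ supported in a neighbourhood of $L\cup L'$ on which $g_1={\rm id}$. Then $(g_1)_\#$ fixes $H$ and every generator. Use a continuation map along which $H$ is constant. The constant solutions contribute the identity, and all the others have positive energy. A closed chain of non-constant solutions would form a cylinder from $L$ to $L'$ with positive area and Maslov index zero. Monotonicity excludes this, since $M$ is simply connected. So the non-constant solutions contribute a nilpotent matrix.

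Take first $L'=L$ and $\xi'=\xi$. The Clifford algebra is the algebra of $2\times2$ matrices. Its homogeneous units are diagonal or antidiagonal, hence semisimple. By \eqref{theta}, conjugation by $\psi_L(g)$ is unipotent. It is therefore trivial, and $\psi_L(g)$ is a scalar. In the general case, \eqref{theta} now says that $\Theta$ is the scalar $\pm\psi_{L'}(g)/\psi_L(g)$, and this scalar must be $1$.
\qed

Now let $M$ be $\CP^2$ or the monotone $S^2\times S^2$. By Gromov \cite{Gr}, $\pi_1\Ham$ is finite, and every symplectomorphism acting trivially on $H_2(M)$ is Hamiltonian. So $\sigma_L(g_1)=|\psi_L(g)|$ defines a homomorphism
$$\sigma_L:\pi_0F_L\to\R_{>0}.$$
We use the critical value $3$ in $\CP^2$ and $4$ in $S^2\times S^2$. These are simple eigenvalues of quantum multiplication by $c_1$. By Sheridan \cite[Cor.~2.19]{Sh}, any brane with non-zero Floer homology then split-generates the corresponding summand of the Fukaya category. In particular, the non-vanishing required in lemma \ref{transfer} always holds.

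\subsection{Twists of almost toric fibrations}

We recall what we need from \cite{Sy,Ev,Vi1,Vi2}. Let $N=\Z^2$. Our base diagrams are triangles in $N^*_\R$ containing the origin. From the $i$-th vertex a cut runs towards the origin and stops before reaching it. Let $u_i\in N^*$ be the primitive vector pointing to that vertex, and let $Z_i\subset M$ be the preimage of the cut.
\begin{itemize}
\item[(A1)] The complement of $Z_1\cup Z_2\cup Z_3$ carries a Hamiltonian torus action with moment map $m$. The monotone fibre is $L=m^{-1}(0)$, and $H_1(L)=N$. If $\gamma\in N$ and $\langle u_i,\gamma\rangle=0$, then $\langle m,\gamma\rangle$ extends smoothly over $Z_i$.
\item[(A2)] Suppose the $k$-th cut carries one node. The \emph{mutation} at $k$ slides this node across the origin and transfers the cut. It changes the fibration only over an arbitrarily thin neighbourhood of the line $\R u_k$. Let $v\in N$ be primitive with $\langle u_k,v\rangle=0$, and put $b_i=\langle u_i,v\rangle$ and $[b]_+=\max(b,0)$. The new triangle is the image of the old one under $p\mapsto p+[-\langle p,v\rangle]_+u_k$, and
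$$u_k'=-u_k,\qquad u_i'=u_i+[-b_i]_+u_k\quad(i\ne k).$$
\item[(A3)] The potential of the new monotone fibre $L'$ is obtained from $W_L$ by the substitution $z^\gamma\mapsto z^\gamma(1+z^v)^{\langle u_k,\gamma\rangle}$.
\end{itemize}
Statement (A3) is the wall-crossing formula of Pascaleff--Tonkonog \cite[Thm.~1.2 and \S4]{PT}. We have written it in the coordinates of (A2), in which the Newton polygon of each potential is dual to the corresponding triangle \cite{Vi1,Vi2}.

Choose cut-off functions $\chi_i$ on the triangle, equal to $1$ near the $i$-th cut, with thin disjoint supports missing the origin. For $\gamma\in N$, let $\tau_{i,\gamma}$ be the time-one map of $\chi_i(m)\langle m,\gamma\rangle$. It is the identity near $Z_i$, so it extends to a symplectomorphism of $M$. It is supported in a collar of a lens space, namely the preimage of an arc surrounding the cut. By Mayer--Vietoris it acts trivially on $H_2(M;\mathbb Q)$. Thus $\tau_{i,\gamma}\in F_L$.

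The class of $\tau_{i,\gamma}$ in $\pi_0F_L$ is additive in $\gamma$, and it is independent of $\chi_i$ by linear interpolation. By (A1), it is trivial when $\langle u_i,\gamma\rangle=0$. Hence
$$\tau_{i,\gamma}=\tau_i^{\langle u_i,\gamma\rangle}$$
for a well-defined class $\tau_i\in\pi_0F_L$, the \emph{twist} at the $i$-th vertex. The three twists commute. Suppose a vertex comes from a small nodal trade and has never been mutated. Then its twist is trivial, because $\chi_i(m)\langle m,\gamma\rangle$ extends by means of the original toric moment map.

The function $(1-\sum_i\chi_i(m))\langle m,\gamma\rangle$ is smooth on $M$. Its flow lies in $\Ham_L$, rotates $L$ once along $\gamma$, and ends at $\prod_i\tau_{i,\gamma}^{-1}$. By proposition \ref{homotopy}, the value of $\psi_L$ on this flow is $\xi(\gamma)^{-1}$. Therefore
\begin{equation}\label{relation}
\prod_i\tau_i^{\langle u_i,\gamma\rangle}=1\ \text{ in }\pi_0\Ham_L,\qquad\quad
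\prod_i\sigma_L(\tau_i)^{\langle u_i,\gamma\rangle}=|\xi(\gamma)| .
\end{equation}

\subsection{The exchange relation}

We start from one of two diagrams, each with a triple $x=(x_1,x_2,x_3)$.

For $\CP^2$, perform nodal trades on the toric triangle. Then
$$u=\big((-1,-1),(2,-1),(-1,2)\big),\qquad W_L=z_1+z_2+\frac1{z_1z_2},\qquad x=(1,1,1).$$

For $S^2\times S^2$, perform nodal trades on $[-1,1]^2$, and slide the node at $(-1,-1)$ across the origin as in (A2) and (A3). The result is a triangle with
$$u=\big((1,1),(1,-1),(-3,-1)\big),\qquad W_L=z_2+\frac{(z_1+z_2)^2}{z_1z_2^2},\qquad x=(2,1,1).$$
Its first cut carries two nodes, and we never mutate there.

Under the mutation at $k$, we keep $x_i$ for $i\ne k$ and define $x_k'$ by
\begin{equation}\label{exchange}
x_kx_k'=\prod_ix_i^{[b_i]_+}+\prod_ix_i^{[-b_i]_+}.
\end{equation}

\begin{prop}\label{cluster}
After any sequence of mutations, $\xi(\gamma)=\prod_ix_i^{\langle u_i,\gamma\rangle}$ is a non-degenerate critical point of $W_L$. Its critical value is $3$ in $\CP^2$ and $4$ in $S^2\times S^2$. For this local system, $\sigma_L(\tau_i)=x_i$.
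\end{prop}
{\it Proof:}
Initially $\xi=(1,1)$ or $\xi=(2,2)$, and the first two assertions are checked directly. The twists at the vertices with $x_i=1$ are trivial. The remaining value is given by \eqref{relation}.

Consider the mutation at $k$. The substitution (A3) is a local isomorphism at positive real points. So $W_{L'}$ has the non-degenerate critical point
$$\xi'(\gamma)=\xi(\gamma)\big(1+\xi(v)\big)^{-\langle u_k,\gamma\rangle},$$
with the same critical value. By \eqref{exchange}, $1+\xi(v)=x_kx_k'\prod_ix_i^{-[-b_i]_+}$. Substituting, we obtain
$$\xi'(\gamma)=(x_k')^{-\langle u_k,\gamma\rangle}\prod_{i\ne k}x_i^{\langle u_i+[-b_i]_+u_k,\gamma\rangle}=\prod_i(x_i')^{\langle u_i',\gamma\rangle}.$$

For $i\ne k$, choose $\chi_i$ with support away from the region modified in (A2). One and the same element of $F_L\cap F_{L'}$ then represents $\tau_i$ and $\tau_i'$. By lemma \ref{transfer}, $\sigma_{L'}(\tau_i')=x_i$. Comparing the last display with \eqref{relation} for $L'$ gives $\sigma_{L'}(\tau_k')=x_k'$.
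\qed

In $\CP^2$, induction on (A2) gives $|\det(u_i,u_j)|=3a_k$ for $\{i,j,k\}=\{1,2,3\}$. Here $(a_1,a_2,a_3)$ is a Markov triple, and $L$ is Vianna's torus $T(a_1,a_2,a_3)$. The mutation at $k$ reads
$$a_k'=3a_ia_j-a_k,\qquad x_kx_k'=x_i^{3a_j}+x_j^{3a_i}.$$
We always reach a triple from $(1,1,1)$ by increasing mutations. The first values are as follows.
$$\begin{array}{c|cccc}
a&(1,1,2)&(1,2,5)&(1,5,13)&(2,5,29)\\ \hline
x&(1,1,2)&(1,2,9)&(1,9,365)&(2,9,564209)
\end{array}$$

\begin{lemma}\label{coprime}
In $\CP^2$, the $x_i$ are pairwise coprime integers, and $x_i>1$ exactly when $a_i>1$.
\end{lemma}
{\it Proof:}
By (A2), the matrix $(\det(u_i,u_j))$ changes by matrix mutation, so \eqref{exchange} is the exchange relation of a cluster algebra. Cluster variables are Laurent polynomials with integer coefficients in the initial ones \cite[Thm.~3.1]{FZ}. Hence the $x_i$ are integers. A prime dividing both $x_k'$ and $x_i$ divides $x_j$, which gives coprimality by induction.

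The first mutation creates the value $2$. Afterwards, the variable $x_j$ created last is the largest, by induction, and it is not the one replaced. So $x_k'>x_j^3/x_k>x_j$. Thus both $x_i>1$ and $a_i>1$ mean that the $i$-th vertex has been mutated.
\qed

\subsection{Components of the stabilizer}

\begin{theorem}\label{examples}
In each of the following cases, $\pi_0\Ham_L$ contains the indicated subgroup. Its elements are represented in $F_L$, and the non-trivial ones have non-circular Seidel elements.
\begin{enumerate}
\item For $L=T(a_1,a_2,a_3)\subset\CP^2$, the subgroup is $\Z\oplus\Z/3$ if no $a_i$ equals $1$, and $\Z/3$ if exactly one does.
\item For some monotone torus $L\subset S^2\times S^2$, it is $\Z$. A generator is smoothly isotopic to the identity through maps that are the identity near $L$.
\item For every $r$ and some monotone torus $L\subset(\CP^2)^r$, it is $(\Z\oplus\Z/3)^r$.
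\end{enumerate}
\end{theorem}
{\it Proof:}
(1) Let $I=\{i\mid a_i>1\}$. The twists with $i\notin I$ are trivial. By \eqref{relation}, the others define a homomorphism
$$A=\Z^I/\{(\langle u_i,\gamma\rangle)_{i\in I}\mid\gamma\in N\}\longrightarrow\pi_0\Ham_L .$$
By lemma \ref{coprime}, the $x_i$ with $i\in I$ are multiplicatively independent. So, by proposition \ref{cluster}, $\sigma_L(\prod\tau_i^{n_i})=\prod x_i^{n_i}$ lies in $\Hol$ only if $(n_i)$ vanishes in $A$. Lemma \ref{criterion} now gives injectivity and non-circularity. It remains to identify $A$. The $u_i$ are primitive, their $2\times2$ minors are $\pm3a_k$, and the $a_k$ have no common factor. Hence $A$ is the stated group.

(2) Mutate at $2$ and then at $3$. By \eqref{exchange}, the new variables are $2^2+1=5$ and $2^6+5^4=689$. The numbers $2,5,689$ are pairwise coprime, and $u_2,u_3$ are linearly independent. So $\Hol$ contains no non-trivial power of $\sigma_L(\tau_1)=2$, and lemma \ref{criterion} applies to every non-trivial power of $\tau_1$.

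We take $\tau_1^2$ as the generator. The first vertex is modelled on $\mathbb C^2/\{\pm1\}$. So $\tau_1$ is supported in a collar $[0,1]\times\mathbb{RP}^3$, on which the torus acts through $PSO(4)$. There it is given by $y\mapsto\exp(df(m(y)))\cdot y$, where $f=\chi_1\langle\,\cdot\,,\gamma\rangle$ and $\langle u_1,\gamma\rangle=1$. Deform $df$ linearly, relative to the ends of the collar, to a function of the collar coordinate alone. This shows that $\tau_1$ is smoothly isotopic to the twist along a loop in $PSO(4)$. As $\pi_1PSO(4)=(\Z/2)^2$, the square of $\tau_1$ is smoothly trivial within the collar.

(3) Take a product of $r$ tori as in (1), with no $a_i$ equal to $1$, and the product local system. Using split Floer data, we see that $\psi_L$ of a product of paths is the product of the corresponding scalars. The argument of (1) therefore applies, provided that the $3r$ numbers $x_i$ are multiplicatively independent. To arrange this, it suffices to find, for any integer $Q\ge1$, a torus whose three numbers each have a prime factor not dividing $Q$. One then chooses the tori successively.

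Mutations at $2$ and $3$ alone produce the sequence $1,1,2,9,365,\dots$, defined by $w_{j-1}w_{j+1}=w_j^3+1$. Three consecutive relations give
$$w_{j+4}=w_jw_{j+3}^3-w_{j+2}^8-3w_{j+2}^5-3w_{j+2}^2,$$
as well as the same identity with the order of the indices reversed. The sequence is therefore purely periodic modulo $2Q$. So there are consecutive terms $w_j,w_{j+1}>1$ that are congruent to $1$ modulo $2Q$. Mutating at $1$ then gives a third number $w>2$ with $w\equiv2$ modulo $2Q$. Each of $w_j$, $w_{j+1}$ and $w/2$ exceeds $1$ and is prime to $Q$.
\qed

\end{document}
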